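\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\nxt}{\mathit{next}}

\title{Lower Bounds for Incremental and Decremental\\ Depth-First Search in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the maintenance of a depth-first search tree of a directed graph under edge insertions only, or edge deletions only. For acyclic graphs with $n$ vertices and $m$ edges, insertions can be processed in $O(mn)$ total time. It has been open since the 1990s whether the same is possible in the presence of cycles. We give a conditional negative answer. Under the combinatorial $4$-clique conjecture, for $m=n^{1+\gamma}$ with $0<\gamma<1/2$, every combinatorial algorithm needs $\min\{m^2,\,m^{1/2}n^{7/4}\}\cdot n^{-o(1)}$ total time, which is polynomially larger than $mn$. For $\gamma\le 1/6$, recomputing the tree after every update is therefore essentially optimal. The algorithm may choose any depth-first search tree and may know all updates in advance. We also give a barrier for algorithms that are not combinatorial, and extend both results to loop nesting forests.
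\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph algorithm is \emph{incremental} if it keeps a solution up to date while edges are inserted, and \emph{decremental} if it does so while edges are deleted. The usual measure of its efficiency is the total time spent on all updates. In this paper, we consider such algorithms for depth-first search (dfs) in directed graphs (digraphs). We begin by fixing the model.

A \emph{search} of a digraph $G$ from a vertex $v$ starts by \emph{discovering} $v$ and pushing it on a stack. In each step, if the top vertex $u$ has undiscovered out-neighbors, then an arbitrary one of them is discovered and pushed, and $u$ becomes its \emph{parent}. Otherwise $u$ is \emph{finished} and popped. The parents form a \emph{dfs tree}. A dynamic algorithm \emph{maintains a dfs tree} if after each update it answers queries of the form ``what is the parent of $u$?'' according to some dfs tree of the current digraph. Successive trees need not be related. We let $n$ be the number of vertices, and $m$ the number of edges at the end of the insertions or at the start of the deletions. The total update time includes any preprocessing.

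Running the static algorithm~\cite{Tarjan72} after every update takes $O(m^2)$ total time. For acyclic digraphs, Franciosa, Gambosi and Nanni~\cite{FGN97} achieved $O(mn)$ total time under insertions, and Baswana and Choudhary~\cite{BC15} achieved $O(mn\log n)$ expected total time under deletions. Neither analysis applies to digraphs with cycles. Baswana, Goel and Khan~\cite{BGK18} point out that twenty years after~\cite{FGN97}, no incremental algorithm with an $o(m^2)$ bound had been found for general digraphs.

\smallskip
\noindent{\bf Our Results.}
We show that the difference between the two cases is inherent, assuming the following conjecture (see, e.g.,~\cite{ABV15,JX22,SVXY25}). As usual, ``combinatorial'' informally excludes the algebraic techniques of fast matrix multiplication. Our reductions use only elementary operations and black-box calls to the dynamic algorithm.

\begin{conjecture}[Combinatorial $4$-clique]
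\label{conj:clique}
For no $\delta>0$ is there a combinatorial algorithm, even a randomized one with bounded error, that decides in $O(N^{4-\delta})$ time whether an undirected graph with $N$ vertices contains a $4$-clique.
\end{conjecture}

\begin{theorem}
\label{thm:main}
Let $0<\gamma<1/2$ and $\epsilon>0$ be constants, and let $m=\lceil n^{1+\gamma}\rceil$. Unless Conjecture~\ref{conj:clique} fails, no combinatorial incremental or decremental algorithm maintains a dfs tree of a digraph with total update time
\[
O\bigl(\min\{m^2,\;m^{1/2}n^{7/4}\}\cdot n^{-\epsilon}\bigr)
\]
and query time $O((m/n)\cdot n^{-\epsilon})$.
\end{theorem}

The minimum exceeds $mn$ by a polynomial factor for every such $\gamma$. For $\gamma\le1/6$ it equals $m^2$, so in this range recomputation from scratch is optimal up to subpolynomial factors. The theorem covers every algorithm that stores its parent pointers explicitly, and it is robust in three further respects.
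\begin{itemize}
\item All updates and queries are fixed in advance. Hence the bound holds for offline algorithms, and for randomized algorithms that answer the whole sequence correctly with probability at least $2/3$.
\item The digraph is strongly connected whenever a query is asked, and the root may be prescribed or chosen by the algorithm. Hence the bound also holds for dfs forests, and for trees grown from a dummy root.
\item The digraph can be made acyclic by removing $O(\log n)$ vertices.
\end{itemize}

Our second result applies to all algorithms, combinatorial or not. Throughout, $[r]=\{1,\dots,r\}$, and $\Ot(\cdot)$ hides factors polylogarithmic in the input size.

\begin{theorem}
\label{thm:minwitness}
Let $\theta\ge0$ and $m=\lceil n^{10/9}\rceil$. Suppose that an incremental or decremental algorithm maintains a dfs tree of a digraph with total update time $O(mn\cdot(m/n)^{\theta})$ and query time $O((m/n)^{\theta})$. Then, given three families of $r^7$, $r^3$ and $r^9$ subsets of $[r]$, we can find the least common element (if any) of every triple of sets, one from each family, in $\Ot(r^{19+\theta})$ total time.
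\end{theorem}

The latter problem is a rectangular minimum-witness product of three Boolean matrices~\cite{KL22,SVXY25}. The block method of~\cite{CKL07,KL22} solves it in $r^{19.5+o(1)}$ time, and a better exponent for matrix multiplication would not improve that method. An $O(mn)$ bound for dfs would solve it in time nearly linear in the size $r^{19}$ of the output. We know of no algorithm that achieves this.

Both theorems extend to loop nesting forests (Section~\ref{sec:loops}). They leave open the exact complexity for $n^{7/6}<m<n^{3/2}$, and whether $O(mn)$ total time is possible for $m\ge n^{3/2}$.

\smallskip
\noindent{\bf Related Work.}
In undirected graphs, a dfs tree can be maintained under insertions in $O(n^2)$ total time~\cite{BK17}, or in $O(n)$ worst-case time per insertion~\cite{CDWZZ18}; see~\cite{BCCK16} for arbitrary updates. For general digraphs, Yang et al.~\cite{Yang19} developed practical algorithms, which Morse and Kozsik~\cite{MK26} used to maintain loop nesting forests of reducible flow graphs. An incremental $O(mn)$ bound for general digraphs was announced in the preprint~\cite{AFIR15}. To our knowledge it was withdrawn, and the later study~\cite{BGK18} treats the problem as open.

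The closest earlier lower bounds restrict the tree that the algorithm may output. For the \emph{ordered} dfs tree, in which each adjacency list is scanned in a prescribed order, explicit maintenance takes $\Omega(n^3)$ time in the worst case, and the problem is at least as hard as all-pairs reachability~\cite{BC15}. The preprint~\cite{AFIR15} gives $\Omega(mn)$ for ordered trees and $\Omega(n^2)$ for a restricted class of algorithms. None of these bounds exceeds $mn$.

Conjecture~\ref{conj:clique} was used by Jin and Xu~\cite{JX22} for fully dynamic reachability, by Saha et al.~\cite{SVXY25} for partially dynamic node-weighted shortest paths and bottleneck paths, and by Saranurak and Wang~\cite{SW26} for partially dynamic maximum flow. We follow the pattern of~\cite{JX22,SVXY25}, in which an outer loop fixes one vertex of the clique with many updates and an inner loop fixes another with few. The recent refutation of the 3SUM and APSP conjectures~\cite{AV26} is algebraic. The known combinatorial savings for Boolean matrix multiplication remain subpolynomial~\cite{CLW26}.

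\smallskip
\noindent{\bf Our Technical Contributions.}
Partially dynamic lower bounds for path problems use weights to make old edges irrelevant. Here we have no weights, and the algorithm is free to explore the old edges first. We remove this freedom with two constructions.

The first is an acyclic digraph of near-linear size that we call a \emph{selector}. It feeds $O(\log n)$ copies of another digraph, and it forces every search to enter at least one copy through the newest edge. This lets us move the start vertex of a search at will. A selector cannot give a bound above $mn$ by itself, since it uses new vertices for each move.

The second construction simulates vertex deletions. A vertex that is on the stack cannot be discovered again. We link the vertices to be deleted into a chain, and start the search at the front of this chain. The search can still leave the chain and explore a part of the digraph too early. We arrange that this part is small and can be read off the tree, so that the reduction can treat it by brute force. The deletions serve two purposes: they replace one Boolean vector by the next, and they disable the old edges of a selector. The same selector can then be reused polynomially many times.

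\section{Searches and witnesses}
\label{sec:prelim}

A vertex is \emph{active} while it is on the stack. The descendants of $u$ in the dfs tree are $u$ and the vertices discovered while $u$ is active. In particular, two vertices that do not reach each other have disjoint active periods. We use the following standard fact.

\begin{lemma}[White-path theorem~\cite{CLRS}]
\label{lem:white}
A vertex $v$ becomes a descendant of $u$ if and only if, just before $u$ is discovered, there is a path from $u$ to $v$ that consists of undiscovered vertices.
\end{lemma}

The next lemma allows us to analyze a part of a digraph in isolation.

\begin{lemma}
\label{lem:restrict}
Consider a search of $G$ and a vertex set $U$, and let $u$ be the first vertex of $U$ to be discovered. Suppose that every other vertex of $U$ discovered while $u$ is active has its parent in $U$. Then the steps that discover or finish vertices of $U$, up to the finishing of $u$, form a search of the induced subgraph $G[U]$ from $u$, with the same parents.
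\end{lemma}
\begin{proof}
The active vertices of $U$ form a stack. When a vertex of $U\setminus\{u\}$ is discovered, its parent is on top of the whole stack, and hence on top of this smaller stack. When a vertex of $U$ finishes, it is on top of both stacks and has no undiscovered out-neighbor in $U$.
\end{proof}

We say that $U$ is \emph{entered only at $u$} if every edge from outside $U$ into $U$ ends at $u$. In this case Lemma~\ref{lem:restrict} applies to every search that starts at $u$ or outside $U$ and discovers $u$.

\smallskip
\noindent{\bf The witness problem.}
The input consists of three families of subsets of $[r]$,
\[
A_1,\dots,A_H,\qquad B_1,\dots,B_K,\qquad C_1,\dots,C_Q .
\]
A \emph{witness} for a triple $(i,t,z)\in[H]\times[K]\times[Q]$ is an element of $A_i\cap B_t\cap C_z$. The task is to find a witness for every triple that has one. We store the sets as bit vectors, so a candidate can be tested in constant time. Brute force solves the problem in $O(HKQr)$ time.

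\section{Selectors}
\label{sec:selectors}

In this section, we construct a digraph that constrains the order in which any search discovers its sinks.

\begin{definition}
A \emph{selector} with $L$ \emph{positions} and $w$ \emph{lanes} is an acyclic digraph with a vertex, called the \emph{entry}, that reaches all vertices, and with distinct sinks $x(j,h)$, for $0\le j<L$ and $h\in[w]$, called \emph{outputs}. In a given search, lane $h$ \emph{selects} position $j$ if $x(j,h)$ is discovered before $x(j',h)$ for every $j'<j$.
\end{definition}

\begin{lemma}
\label{lem:selector}
For all $k\ge0$ and $w\ge1$ there is a selector $S_k$ with $2^k$ positions, $w$ lanes, and $O((k+1)2^kw)$ vertices and edges, such that in every search from its entry, every position is selected by all but at most $k$ lanes.
\end{lemma}
\begin{proof}
The selector $S_0$ consists of an entry with an edge to each of $w$ outputs. Its only position is selected by all lanes.

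For $k\ge1$, take two copies $S'$ and $S''$ of $S_{k-1}$, with outputs $x'(j,h)$ and $x''(j,h)$. The entry of $S_k$ is the entry of $S'$. For each $0\le j<2^{k-1}$ and $h\in[w]$, add a new vertex $x(j,h)$, an edge from $x'(j,h)$ to $x(j,h)$, and an edge from $x'(j,h)$ to the entry of $S''$. The remaining outputs are $x(2^{k-1}+j,h)=x''(j,h)$. This adds $O(2^kw)$ vertices and edges to the two copies, which gives the size bound.

Consider a search of $S_k$ from its entry. By Lemma~\ref{lem:restrict}, it induces a search of $S'$ and a search of $S''$. The vertices $x'(j,h)$ do not reach each other, so their active periods are disjoint. For $j<2^{k-1}$, the output $x(j,h)$ is discovered while its only in-neighbor $x'(j,h)$ is active. Thus these outputs are discovered in the same order as the outputs of $S'$. By induction, each position $j<2^{k-1}$ is selected by all but at most $k-1$ lanes.

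Now let $y$ be the first output of $S'$ to be discovered, and let $h^*$ be its lane. At that moment all of $S''$ is undiscovered. By Lemma~\ref{lem:white}, all of $S''$ is discovered while $y$ is active. Hence, in every lane $h\ne h^*$, the outputs of $S''$ are discovered before all $x(j',h)$ with $j'<2^{k-1}$. Such a lane selects position $2^{k-1}+j$ of $S_k$ whenever it selects position $j$ of $S''$. By induction, at most $(k-1)+1$ lanes fail to do so.
\end{proof}

From now on, a selector with $L$ positions means $S_k$ with $k=\lceil\log_2L\rceil$ and $w=k+1$ lanes, where we disregard the positions $j\ge L$. It has $\Ot(L)$ vertices and edges, and can be built in $\Ot(L)$ time.

\begin{corollary}
\label{cor:selector}
Let a selector be an induced subgraph of a digraph $G$, entered only at its entry. Consider a search of $G$ that starts at the entry or outside the selector, and discovers the entry. Then all outputs are discovered while the entry is active, their active periods are disjoint, and every position is selected by some lane.
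\end{corollary}
\begin{proof}
By Lemma~\ref{lem:restrict}, the search induces a search of the selector. There the outputs are sinks, so each one finishes before the next is discovered. Lemma~\ref{lem:selector} with $w=k+1$ gives the last claim.
\end{proof}

\section{Simulating vertex deletions}
\label{sec:block}

In this section, we define a digraph that grows by edge insertions, which we call a \emph{block}. For now we assume that we can choose the vertex at which each search starts. We remove this assumption in Section~\ref{sec:reduction}.

Fix an instance of the witness problem and positive integers $P\le K$ and $W\le Q$. Let $R=\lceil K/P\rceil$. Partition $[Q]$ into $W$ \emph{groups} of size at most $\lceil Q/W\rceil$, indexed by $q\in[W]$.

\smallskip
\noindent{\bf High-level overview.}
The insertions are divided into $K$ \emph{phases}, one for each set $B_t$. Phase $t$ has $H$ \emph{rounds}, and round $(t,i)$ deals with the triples $(i,t,z)$ for all $z\in[Q]$. Phase $t$ belongs to \emph{epoch} $\lceil t/P\rceil\in[R]$. We assign to round $(t,i)$ the position
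\[
j(t,i)=((t-1)\bmod P)\cdot H+(i-1).
\]
Thus the rounds of each epoch use the positions $0,1,2,\dots$ in increasing order, and all positions are smaller than $PH$. Each phase encodes $B_t$ with its own vertices, called gates, which are deleted at the end of the phase. Each epoch has its own encoding of the sets $A_i$. The selector and the encoding of the sets $C_z$ are shared by all epochs.

\subsection{The construction}

A block contains a selector with $PH$ positions, whose entry we denote by $f_1$. For each lane of this selector, it contains a separate copy of the following vertices, which we also refer to as a lane:
\begin{itemize}
\item a \emph{source} $a(e,i)$ and a \emph{port} $p(e,c)$, for all $e\in[R]$, $i\in[H]$ and $c\in[r]$;
\item a \emph{gate} $g(t,c)$, with \emph{options} $o(t,c,q)$, for all $t\in[K]$, $c\in[r]$ and $q\in[W]$;
\item a \emph{distributor} $d(c,q)$, for all $c\in[r]$ and $q\in[W]$;
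\item a \emph{target} $z$, for all $z\in[Q]$.
\end{itemize}
The group of an option or a distributor is its index $q$. Initially the block has the edges of the selector and, in each lane, the following edges:
\begin{itemize}
\item $a(e,i)\to p(e,c)$, whenever $c\in A_i$;
\item $g(t,c)\to o(t,c,q)$ and $o(t,c,q)\to d(c,q)$, for all $t$, $c$ and $q$;
\item $d(c,q)\to z$, whenever $z$ is in group $q$ and $c\in C_z$.
\end{itemize}
Algorithm~\ref{alg:phase} gives the insertions of phase $t$. It also defines the \emph{front} $f_{t+1}$, which is the start vertex for the next phase.

\begin{algorithm}[ht]
\DontPrintSemicolon
Let $e=\lceil t/P\rceil$.\;
In every lane, insert $p(e,c)\to g(t,c)$ for all $c\in B_t$.\;
\For{$i=1,\dots,H$}{
In every lane $h$, insert $x(j(t,i),h)\to a(e,i)$.\;
The current digraph is the block of round $(t,i)$.\;
}
List the gates $g(t,c)$, over all $c\in[r]$ and all lanes, as $g_1,\dots,g_y$.\;
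Set $\nxt(g_k)=g_{k+1}$ for $k<y$, and $\nxt(g_y)=f_t$.\;
For each $k$, insert an edge from every option of $g_k$ to $\nxt(g_k)$.\;
Declare $g_1,\dots,g_y$ \emph{retired}, and set $f_{t+1}=g_1$.\;
\caption{\textsf{Phase}$(t)$}
\label{alg:phase}
\end{algorithm}

During the rounds of phase $t$, the retired gates are exactly those of the earlier phases. The sequence $f_t,\nxt(f_t),\nxt(\nxt(f_t)),\dots$ lists each of them once and ends at $f_1$. We call it the \emph{chain}.

Note that removing $f_1$ leaves the block acyclic at all times. A topological order lists the rest of the selector, the sources, the ports, the gates in the order of the final chain with each gate followed by its options, the distributors, and the targets.

\subsection{Searching from the front}

Throughout this subsection, we fix a round $(t,i)$ and an arbitrary search of its block from $f_t$. Let $e=\lceil t/P\rceil$ and $j=j(t,i)$. We first show that the search must put the whole chain on its stack.

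\begin{lemma}
\label{lem:chain}
The search discovers $f_1$, and at that moment all retired gates are active. For each retired gate $g$, the parent of $\nxt(g)$ is the first option of $g$ to be discovered. Call the group of this option \emph{exposed}. Then every vertex discovered before $f_1$ is a retired gate, an option of a retired gate, or a distributor or target of an exposed group.
\end{lemma}
\begin{proof}
We show by induction that each vertex $v$ of the chain is discovered, and that the vertices discovered before $v$ are the following: the gates that precede $v$ on the chain and one option of each, all of them still active, and some distributors and targets in the groups of these options. This is trivial for $v=f_t$.

Suppose it holds for a retired gate $g$. The out-neighbors of $g$ are its options, and they are all undiscovered. So the next step discovers one of them, say $o$. The only out-neighbors of $o$ are $\nxt(g)$ and a distributor $d$ in the group of $o$. Since $\nxt(g)$ is undiscovered, $o$ cannot finish before $\nxt(g)$ is discovered. The search may visit $d$ first, but $d$ reaches only targets of its own group, and then the search returns to $o$. Hence $o$ discovers $\nxt(g)$, and the claim holds for $\nxt(g)$.
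\end{proof}

Let $F$ be the block with the retired gates removed. The retired gates stay active as long as $f_1$ does. Therefore, while $f_1$ is active, the search follows only edges of $F$. Next we show that some lane is still essentially untouched when the search enters it through the newest position.

\begin{lemma}
\label{lem:lane}
There is a lane $h$ such that $x(j,h)$ is discovered while $f_1$ is active, and at that moment the following vertices of lane $h$ are undiscovered: the sources and ports of epoch $e$, the gates and options of phase $t$, and the distributors and targets of all groups that are not exposed.
\end{lemma}
\begin{proof}
The selector is entered only at $f_1$. By Corollary~\ref{cor:selector}, some lane $h$ selects position $j$. By Lemma~\ref{lem:chain}, the listed vertices are undiscovered when $f_1$ is discovered.

We determine what the outputs reach in $F$. A port of an earlier epoch has edges only to retired gates. Hence a source of an earlier epoch reaches only ports of that epoch. A port of epoch $e$ has edges in $F$ only to gates of phase $t$ in its own lane, and the options of these gates have edges only to distributors of that lane. Hence no source reaches a vertex outside its lane. Finally, an output $x(j',h)$ with $j'>j$ has not yet been used in epoch $e$, so it has edges only to sources of earlier epochs.

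Every vertex outside the selector that is discovered after $f_1$ and before $x(j,h)$ is a descendant of an output discovered before $x(j,h)$. By the choice of $h$, this output is in another lane or has a position $j'>j$. In both cases it reaches none of the listed vertices in $F$.
\end{proof}

\begin{lemma}
\label{lem:witness}
Let $h$ be the lane of Lemma~\ref{lem:lane}. Suppose that $z$ lies in a group $q$ that is not exposed, and that $(i,t,z)$ has a witness. Then the target $z$ of lane $h$ is discovered, and its parent is a distributor $d(c,q)$ such that $c$ is a witness for $(i,t,z)$.
\end{lemma}
\begin{proof}
The only source of epoch $e$ with an edge from $x(j,h)$ is $a(e,i)$. By the description in the previous proof, the paths from $x(j,h)$ to $z$ in $F$ are exactly the paths
\[
x(j,h)\to a(e,i)\to p(e,c)\to g(t,c)\to o(t,c,q)\to d(c,q)\to z
\]
with $c\in A_i\cap B_t\cap C_z$. There is at least one such path, and by Lemma~\ref{lem:lane} it is undiscovered just before $x(j,h)$ is discovered. By Lemma~\ref{lem:white}, $z$ becomes a descendant of $x(j,h)$. The tree path from $x(j,h)$ to $z$ lies in $F$, so it has the displayed form.
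\end{proof}

\section{Computing witnesses with a dynamic dfs tree}
\label{sec:reduction}

We now embed several blocks in one digraph $G$, so that every dfs tree of $G$ searches one of them from its current front.

A \emph{half} of $G$ consists of an \emph{outer} selector with $K+1$ positions, whose outputs we denote by $\bar x(t,h)$, and of one block for each lane $h$ of this selector. The output $\bar x(0,h)$ has an edge to every vertex of block $h$. The digraph $G$ consists of two disjoint halves and a vertex $s$. There is an edge from $s$ to the entry of each outer selector, and an edge from every other vertex to $s$.

All blocks undergo the insertions of Section~\ref{sec:block} in parallel. In addition, at the beginning of phase $t$ we insert, in both halves and for every $h$, an edge from $\bar x(t,h)$ to the front $f_t$ of block $h$.

The digraph $G$ is strongly connected in every round. It has $O(\log(2K))$ blocks, and it becomes acyclic if we remove $s$ and the vertex $f_1$ of each block.

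\begin{lemma}
\label{lem:good-block}
Consider a round of phase $t$ and a search of $G$ from any vertex. There is a block whose first discovered vertex is $f_t$, and such that the steps taken while $f_t$ is active form a search of this block from $f_t$.
\end{lemma}
\begin{proof}
Every vertex other than $s$ has an edge to $s$, so no vertex finishes before $s$ is discovered. Hence the vertices discovered before $s$ form a path in $G\setminus s$, and this path misses one of the halves. Consider that half.

Its outer selector is entered only at its entry, and the search starts outside it. By Corollary~\ref{cor:selector}, some lane $h$ selects position $t$. All edges that enter block $h$ leave outputs $\bar x(t',h)$ with $t'\le t$. Thus the whole block is undiscovered when $\bar x(t,h)$ is discovered. The out-neighbors of $\bar x(t,h)$ are $f_t$ and the discovered vertex $s$, so $f_t$ is discovered next. Every edge that leaves the block ends at $s$. Therefore the search stays in the block until $f_t$ finishes.
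\end{proof}

We do not need to know which block and which lane are the good ones, since we can inspect all of them and test every candidate. The details are given in Algorithm~\ref{alg:read}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\ForEach{block, and each retired gate $g$ in it}{
Query the parent of $\nxt(g)$. If it is an option, mark its group.\;
}
\ForEach{block, each lane in it, and each $z\in[Q]$}{
Query the parent of target $z$. If it is a distributor $d(c,q)$ and $c\in A_i\cap B_t\cap C_z$, record $c$ for $(i,t,z)$.\;
}
\ForEach{$z$ in a marked group}{
Test all $c\in[r]$, and record the least witness for $(i,t,z)$, if any.\;
}
\caption{\textsf{ReadWitnesses}$(t,i)$}
\label{alg:read}
\end{algorithm}

\begin{theorem}
\label{thm:reduction}
Consider an instance of the witness problem, and positive integers $P\le K$ and $\sigma$ with $\sigma Kr\le Q$. Let $R=\lceil K/P\rceil$. There is a sequence of edge insertions that builds a digraph with $n_0$ vertices and $m_0$ edges, where
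\[
n_0=\Ot\bigl(Q+(P+R)H+\sigma K^2r^2\bigr),\qquad
m_0=\Ot\bigl(n_0+KH+rQ+rRH\bigr),
\]
with the following property. Given any algorithm that maintains a dfs tree through this sequence, or through the reverse sequence of deletions, we can solve the instance with $\Ot(KHQ)$ queries and $\Ot(m_0+KHQ(1+r/\sigma))$ additional time.
\end{theorem}
\begin{proof}
We construct $G$ with $W=\sigma Kr$, and run Algorithm~\ref{alg:read} in every round. What it does in a round depends only on the current digraph and tree. So we may equally well start from the final digraph and go through the rounds in reverse order.

We first prove correctness. Every recorded element is a witness. Suppose that $(i,t,z)$ has a witness, and consider the block given by Lemma~\ref{lem:good-block}. By Lemma~\ref{lem:chain}, all groups exposed in this block are marked. If the group of $z$ is marked, then the last loop finds a witness. Otherwise the second loop finds one, by Lemma~\ref{lem:witness}.

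Next we bound the size. There are only polylogarithmically many blocks and lanes. The selectors have $\Ot(PH+K)$ vertices and edges. A lane has $O(RH+KrW+Q)$ vertices. It has at most $rRH$ edges from sources to ports, $rQ$ edges from distributors to targets, $KH$ edges from outputs to sources, and $O(KrW)$ other edges. The edges incident to $s$ or to an output of an outer selector number $O(n_0)$. The whole sequence can be generated in $\Ot(m_0)$ time.

Finally, each of the $KH$ rounds asks $\Ot(Kr+Q)=\Ot(Q)$ queries and marks $\Ot(Kr)$ groups. A group has at most $2Q/W$ elements, so the marked groups contain $\Ot(Q/\sigma)$ elements. The last loop spends $O(r)$ time on each of them.
\end{proof}

We can pad the digraph to exactly $n$ vertices and $m$ edges, for any sufficiently large $n\ge n_0$ and any $m$ with $m_0+2n\le m\le n^{3/2}$. We join each new vertex to $s$ in both directions, which does not affect Lemma~\ref{lem:good-block}. We insert the remaining edges after the last round. They can be chosen consistently with a topological order of the digraph without $s$ and the vertices $f_1$, so removing these $O(\log n)$ vertices still destroys all cycles.

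\section{Conditional lower bounds}
\label{sec:lower}

In this section we derive the two theorems stated in the introduction.

\subsection{Combinatorial algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=\min\{\gamma,\,1/4-\gamma/2\}>0$, so that $\min\{m^2,m^{1/2}n^{7/4}\}=\Theta(n^{2+\gamma+\beta})$. Suppose that an algorithm with the stated bounds exists. Decreasing $\epsilon$ if necessary, we may assume that $\epsilon\le\beta$. Let $\delta=\epsilon/2$. Given an undirected graph on the vertex set $[N]$, with $N$ sufficiently large, set
\[
Q=N,\quad r=\lceil N^{\gamma}\rceil,\quad P=\lceil N^{\beta-\delta}\rceil,\quad K=P^2,\quad H=\lceil N/P\rceil,\quad \sigma=\lceil N^{\delta}\rceil .
\]
Then $R=P$. Brute force on a witness instance with these sizes takes time proportional to
\[
T=HKQr=\Theta(N^{2+\gamma+\beta-\delta}).
\]

We first show that such an instance can be solved in $\Ot(TN^{-\delta})$ time. Since $4\beta+2\gamma\le1$, we have $\sigma K^2r^2=O(N^{1-3\delta})$. In particular $\sigma Kr\le Q$, and Theorem~\ref{thm:reduction} applies. As $(P+R)H=O(N)$, we get $n_0=\Ot(N)$. Moreover, $KH=O(NP)=O(N^{1+\gamma})$ and $rRH=O(N^{1+\gamma})$, so $m_0=\Ot(N^{1+\gamma})$. We can therefore pad to $n=\Ot(N)$ vertices and $m=\lceil n^{1+\gamma}\rceil$ edges. The costs are as follows.
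\begin{itemize}
\item The updates take $\Ot(N^{2+\gamma+\beta-2\delta})=\Ot(TN^{-\delta})$ time.
\item The queries take $\Ot(KHQ\cdot N^{\gamma-2\delta})=\Ot(TN^{-2\delta})$ time.
\item The additional time is $\Ot(m+KHQ(1+r/\sigma))=\Ot(TN^{-\delta})$, since $\delta\le\gamma$.
\end{itemize}

Now partition $[N]$ in three ways: into $\lceil N/H\rceil$ parts of size at most $H$, into $\lceil N/K\rceil$ parts of size at most $K$, and into $\lceil N/r\rceil$ parts of size at most $r$. For each choice of parts $X$, $Y$ and $U$, one from each partition, form a witness instance on the universe $U$. The sets $A_i$, $B_t$ and $C_z$ are the neighborhoods in $U$ of the $i$th vertex of $X$, the $t$th vertex of $Y$, and the vertex $z$, respectively. Missing sets are empty.

The graph has a $4$-clique if and only if, in one of these instances, a triple of pairwise adjacent vertices has a witness. Given the witnesses, we test this in $O(HKQ)$ time per instance. There are $O(N^3/(HKr))=O(N^4/T)$ instances, so the total time is $\Ot(N^{4-\delta})$. This contradicts Conjecture~\ref{conj:clique}.

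If the dynamic algorithm is randomized, we still never report a false clique, because all witnesses are tested. If a clique exists, we find one whenever the algorithm is correct on a fixed instance that contains it.
\end{proof}

\subsection{Arbitrary algorithms}

To obtain least witnesses, we use a third level of selectors to control the order in which a source visits its ports.

\begin{lemma}
\label{lem:least}
Theorem~\ref{thm:reduction} remains true if we require the least witness of every triple, provided that we add $\Ot(rRH)$ to $n_0$.
\end{lemma}
\begin{proof}
Let $\ell$ be the number of lanes of a selector with $r$ positions. To avoid confusion, we call these lanes \emph{tracks}. We apply our construction to the instance with universe $[r]\times[\ell]$ and sets
\[
A_i\times[\ell],\qquad B_t\times[\ell],\qquad C_z\times\{k\}\quad(z\in[Q],\ k\in[\ell]).
\]
Its targets are the pairs $(z,k)$. We then replace every source by its own selector with $r$ positions. The edge into the source now ends at the entry of this selector. An edge from the source to the port of $(c,k)$ now leaves the output at position $r-c$ in track $k$, which we denote by $y(c,k)$. This adds $\Ot(rRH)$ vertices and edges, and all other quantities grow by polylogarithmic factors. We run Algorithm~\ref{alg:read}, and report for $(i,t,z)$ the least $c$ such that $(c,k)$ was recorded for $(i,t,(z,k))$ for some $k$. Every such $c$ is a witness for $(i,t,z)$.

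Lemmas~\ref{lem:chain}, \ref{lem:lane} and~\ref{lem:good-block} hold with the same proofs, where ``source'' now refers to all vertices of the selector that replaces it. Consider round $(t,i)$, the block of Lemma~\ref{lem:good-block}, and the lane $h$ of Lemma~\ref{lem:lane}. Let $S$ be the selector that replaces $a(e,i)$ in this lane. Its entry is discovered while $x(j,h)$ is active. Let $c^*$ be the least witness for $(i,t,z)$. By Corollary~\ref{cor:selector}, there is a track $k$ in which $y(c^*,k)$ is discovered before all $y(c,k)$ with $c>c^*$.

If the group of $(z,k)$ is exposed, then it is marked and the last loop records $(c^*,k)$. Suppose it is not exposed. Every path in $F$ from $x(j,h)$ to the target $(z,k)$ passes through an output $y(c,k)$ of $S$ such that $c$ is a witness, and $y(c^*,k)$ is the first of these outputs to be discovered. Moreover, every path in $F$ from $x(j,h)$ to the port of epoch $e$, the gate or options of phase $t$, or a distributor, with element $(c^*,k)$, passes through $y(c^*,k)$. Together with Lemma~\ref{lem:lane}, this shows that the unique path in $F$ from $y(c^*,k)$ to $(z,k)$ is undiscovered just before $y(c^*,k)$ is discovered. By Lemma~\ref{lem:white}, it becomes a tree path. Hence the parent of $(z,k)$ is a distributor with element $(c^*,k)$, and the second loop records it.
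\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minwitness}]
We apply Lemma~\ref{lem:least} with $H=r^7$, $K=r^3$, $Q=r^9$, $P=r^2$ and $\sigma=r$. Then $R=r$, and each of $Q$, $PH$, $rRH$ and $\sigma K^2r^2$ equals $r^9$. Also, $KH=rQ=r^{10}$. Thus we can pad to $n=\Ot(r^9)$ vertices and $m=\lceil n^{10/9}\rceil=\Ot(r^{10})$ edges, with $m/n=\Ot(r)$. The updates take $\Ot(r^{19+\theta})$ time. There are $\Ot(r^{19})$ queries, each taking $\Ot(r^{\theta})$ time, and the additional time is $\Ot(r^{19})$.
\end{proof}

\section{Extension to loop nesting forests}
\label{sec:loops}

Given a dfs tree, the \emph{loop} of a vertex $u$ is the set of descendants of $u$ that can reach $u$ through descendants of $u$. In the \emph{loop nesting forest}~\cite{Tarjan76}, the parent of $v$ is the nearest proper ancestor of $v$ whose loop contains $v$, if there is one. An algorithm maintains a loop nesting forest if it answers parent queries in the forest of some dfs tree. It does not have to reveal that tree.

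\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:minwitness} also hold for algorithms that maintain a loop nesting forest.
\end{theorem}
\begin{proof}
Let $X$ be a set of vertices in a block, with distinct labels of $b=O(\log n)$ bits. A \emph{probe} for $X$ consists of $b$ new cycles of length two, on vertices $\{u_{k,0},u_{k,1}\}$ for $k\in[b]$. Each $v\in X$ gets an edge to $u_{k,\alpha}$ for every $k$, where $\alpha$ is the $k$th bit of its label. We add a probe for the set of options of each gate, and a probe for the set of distributors that have an edge to each target. Probe vertices count as vertices of the block, so they get the edges to $s$ and from $\bar x(0,h)$. The size of $G$ grows by a logarithmic factor.

Consider the block given by Lemma~\ref{lem:good-block} and its search from $f_t$. No edge leads from a probe to the rest of the block. By Lemma~\ref{lem:restrict}, ignoring the probes leaves a search of the original block, to which our earlier analysis applies.

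The members of each set $X$ have disjoint active periods in this search: the options of a gate can only be discovered by that gate, and distributors do not reach each other. Let $v$ be the first member of $X$ to be discovered, if there is one. Then $v$ discovers each cycle of the probe at the vertex $u_{k,\alpha}$ given by its label. The vertex $u_{k,1-\alpha}$ becomes a child of $u_{k,\alpha}$, both in the dfs tree and in the loop nesting forest. Hence $b$ queries to the forest reveal $v$.

If $X$ is the set of options of a retired gate $g$, then $v$ is the dfs parent of $\nxt(g)$, by Lemma~\ref{lem:chain}. If $X$ is the set of distributors of a target, then $v$ is the dfs parent of that target. So each query of Algorithm~\ref{alg:read} that our correctness proofs rely on can be replaced by $b$ queries to the forest. We replace the other queries in the same way, and ignore invalid labels. Their answers do no harm, since each one marks at most one group or proposes one candidate, which is tested.
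\end{proof}

\end{document}
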